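\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{ex}[defn]{Example}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\numberwithin{equation}{section}

\title{$\Z^{d}$-odometers and tail equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giordano, Putnam and Skau classified free $\Z^{d}$-odometers up to
orbit equivalence and, for $d \leq 2$, up to conjugacy, isomorphism
and continuous orbit equivalence. Their result on orbit equivalence
rests on the classification of all minimal $\Z^{d}$-actions on the
Cantor set. We give a short, self-contained proof of the whole
theorem, for every $d$. The main step is to map the orbits of an
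odometer onto the tail equivalence classes of a product of finite
sets. This is done by a composition of three explicit homeomorphisms.
\end{abstract}

\section{Introduction}

We begin with the systems to be classified and the four ways of
comparing them.

Let $\Z^{d} \subseteq H \subseteq \Q^{d}$ be a group which is dense in
$\Q^{d}$, and let $Y_{H}$ be the compact group of homomorphisms from
the discrete group $H/\Z^{d}$ to $\R/\Z$. A vector $v$ in $\Z^{d}$
determines the element $b + \Z^{d} \mapsto \langle b, v \rangle + \Z$
of $Y_{H}$. Since $H$ is dense, this identifies $\Z^{d}$ with a
subgroup of $Y_{H}$. The \emph{$\Z^{d}$-odometer} $(Y_{H}, \psi_{H})$
is the free action $\psi_{H}^{v}(x) = x + v$.

\begin{defn}
Let $(X, \varphi)$ and $(Y, \psi)$ be free actions of $\Z^{d}$ and
$\Z^{d'}$. A homeomorphism $h: X \rightarrow Y$ is an \emph{orbit
equivalence} if it maps each orbit onto an orbit. Its \emph{cocycle}
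$a: X \times \Z^{d} \rightarrow \Z^{d'}$ is then defined by
$h(\varphi^{v}(x)) = \psi^{a(x,v)}(h(x))$. We call $h$
\begin{enumerate}
\item a \emph{continuous orbit equivalence} if the cocycles of $h$ and
$h^{-1}$ are locally constant in the first variable,
\item an \emph{isomorphism} if $a(x,v) = \gamma(v)$ for a group
isomorphism $\gamma: \Z^{d} \rightarrow \Z^{d'}$,
\item a \emph{conjugacy} if $d = d'$ and $a(x,v) = v$.
\end{enumerate}
\end{defn}

Giordano, Putnam and Skau \cite[Theorem 1.5]{GPS} described these
relations among odometers in terms of $H$. Except in the case of orbit
equivalence they assumed $d \leq 2$, a restriction later removed by
Merenkov and Sabitova \cite{MS}. The deep part of the theorem is the
existence of orbit equivalences. In \cite{GPS}, it is deduced from the
theorem of Giordano, Matui, Putnam and Skau \cite{GMPS2} on minimal
$\Z^{d}$-actions. That theorem needs a delicate construction of
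tilings, repeated use of Matui's splitting and absorption theorems
\cite{Ma}, which build on \cite{GPS2} and \cite{GMPS1}, and the
classification in \cite{GPS1}. Melleray \cite{Me}, continuing work
with Robert \cite{MR}, has given more elementary proofs of absorption
and of that classification, by back-and-forth arguments. We know of no
earlier proof for odometers which avoids this theory.

The proof given here quotes none of these results. It needs only
Pontryagin duality and Haar measure. We show that the orbit relation
of an odometer is isomorphic to tail equivalence on a product of
finite sets, and there are three ingredients.

The first is an absorption theorem, Theorem \ref{absorb}, in which the
homeomorphism is written down. The idea of making room for an extra
identification of orbits by shifting infinitely many copies of it is
that of \cite{GPS2} and the later absorption theorems; Putnam
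\cite{Pu} calls it the Hilbert--Bratteli hotel. What is new is to carry
it out by exchanging letters, with no splitting theorem, extension
theorem or \'{e}tale hypothesis. On the other hand, we treat only
product spaces, rather than all minimal AF relations.

The second is Proposition \ref{extend}, which extends an embedding
into tail equivalence from an exceptional set to the whole space.
Continuous embeddings of orbit relations into tail equivalence were
constructed by Boykin and Jackson \cite{BJ} for $\Z$ and by Gao and
Jackson \cite{GJ} for $\Z^{d}$; see also \cite{KJ}. We need isometric
ones. They come from Lemma \ref{track}, which is also the only tool
used for absorption.

The third is a family of $d+1$ digit expansions of the odometer, such
that every orbit is a single tail class for at least one of them. These
come from $d+1$ diagonal translates of a parallelepiped, a classical
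device in dimension theory (see \cite{Os}). We need no information
about how the faces of the tiles meet.

Our treatment of the other three relations is the abelian case of an
argument of Cortez and Medynets \cite{CM}; compare \cite{Li} and
\cite[Theorem 5.7]{GPS}. We only observe that it settles all three at
once, in every dimension and without cohomology.

\begin{defn}[\cite{GPS}]
A \emph{finite extension} in $H$ is a group $K$ with
$\Z^{d} \subseteq K \subseteq H$ and $[K : \Z^{d}] < \infty$. The
\emph{superindex} $[[H : \Z^{d}]]$ is the set of the indices
$[K : \Z^{d}]$ of these groups.
\end{defn}

\begin{thm}
\label{main}
Let $d, d' \geq 1$, and let $\Z^{d} \subseteq H \subseteq \Q^{d}$ and
$\Z^{d'} \subseteq H' \subseteq \Q^{d'}$ be dense subgroups. The
odometers $(Y_{H}, \psi_{H})$ and $(Y_{H'}, \psi_{H'})$ are
\begin{enumerate}
\item conjugate if and only if $d = d'$ and $H = H'$;
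\item isomorphic if and only if $d = d'$ and $\alpha H = H'$ for some
$\alpha$ in $GL_{d}(\Z)$;
\item continuously orbit equivalent if and only if $d = d'$ and
$\alpha H = H'$ for some $\alpha$ in $GL_{d}(\Q)$ with
$\det(\alpha) = \pm 1$;
\item orbit equivalent if and only if
$[[H : \Z^{d}]] = [[H' : \Z^{d'}]]$.
\end{enumerate}
\end{thm}

The proof is completed in Section \ref{sec:class}. Along the way,
Example \ref{dyadic} gives a concrete homeomorphism turning the orbits
of the dyadic odometer into tail classes. The lack of one is remarked
on in the introduction to \cite{MR}.

\section{$\Z^{d}$-odometers}

We first record what duality says about $Y_{H}$. No non-zero element
of $H/\Z^{d}$ is annihilated by all of $\Z^{d}$, so $\Z^{d}$ is dense
in $Y_{H}$. The open subgroups of $Y_{H}$ form a neighbourhood base at
$0$. They are the annihilators $U_{K}$ of the groups $K/\Z^{d}$, where
$K$ is a finite extension in $H$. The intersection
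$U_{K} \cap \Z^{d}$ is the dual lattice
\[
K^{*} = \{ v \in \R^{d} \mid \langle b, v \rangle \in \Z
\text{ for all } b \in K \}.
\]
Thus $U_{K}$ is the closure of $K^{*}$, and
$Y_{H}/U_{K} \cong \Z^{d}/K^{*}$ has order $[K : \Z^{d}]$.

Give $\Z^{d}$ the topology inherited from $Y_{H}$. Its open subgroups
are then exactly the lattices $K^{*}$. Hence, for any open subgroup
$G$ of $\Z^{d}$,
\begin{equation}
\label{recover}
H = \bigcup \{ L^{*} \mid L \text{ is an open subgroup of } G \}.
\end{equation}

\begin{prop}
\label{measure}
Normalized Haar measure $\mu_{H}$ is the only $\psi_{H}$-invariant
probability measure. A positive integer $m$ is in $[[H : \Z^{d}]]$ if
and only if some clopen subset of $Y_{H}$ has measure $1/m$.
\end{prop}

\begin{proof}
A probability measure invariant under a dense subgroup is invariant
under all translations, which gives the first statement. For the
second, $U_{K}$ has measure $[K : \Z^{d}]^{-1}$. Conversely, a clopen
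set is a union of cosets of some $U_{K}$. If its measure is $1/m$,
then $m$ divides the order of the abelian group $K/\Z^{d}$, which
therefore has a subgroup of order $m$.
\end{proof}

We will use the density of $H$ in the following form.

\begin{lemma}
\label{short}
Let $F \subseteq H$ be finite and let $\eta > 0$. Some finite
extension $K$ in $H$ contains $F$ and has a basis of vectors of length
at most $\eta$.
\end{lemma}

\begin{proof}
Take linearly independent $v_{1}, \ldots, v_{d}$ in $H$ of length at
most $\eta/d$, and let $K$ be generated by these, $F$ and $\Z^{d}$.
For each $k$, choose $b_{k} = t_{1}v_{1} + \cdots + t_{k}v_{k}$ in the
lattice $K$ with $t_{k} > 0$ minimal. Then $t_{k} \leq 1$, and by
subtracting integer multiples of $v_{1}, \ldots, v_{k-1}$ we may put
the other coefficients in $[0,1)$. The vectors $b_{1}, \ldots, b_{d}$
form the required basis.
\end{proof}

\section{Tail equivalence for product spaces}

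A \emph{product space} is a space $X = \prod_{n \geq 1} A_{n}$, where
each $A_{n}$ is a non-empty finite set of \emph{letters}. We write
$x \sim y$ if $x_{n} = y_{n}$ for all large $n$; the classes of this
relation are the \emph{tail classes}. Let $x|n$ be the word
$x_{1} \cdots x_{n}$. For $Z \subseteq X$, let
$Z|n = \{ z|n \mid z \in Z \}$, and let $[Z]$ be the union of the tail
classes which meet $Z$.

A map $f$ from $Z$ into a product space is an \emph{isometry} if, for
every $n$, we have $z|n = z'|n$ exactly when $f(z)|n = f(z')|n$. It
induces bijections from $Z|n$ to $f(Z)|n$, which we also call $f$.

\begin{defn}
Let $R$ be an equivalence relation on $X$.
\begin{enumerate}
\item Let $W$ be a union of tail classes. We say that $R$ is
\emph{supported on} $W$ if $R$ contains $\sim$ and every tail class
outside $W$ is an $R$-class.
\item A \emph{code} for $R$ on a set $Z \subseteq X$ is an isometry
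$f$ from $Z$ into some product space such that, for $z, z'$ in $Z$, we
have $z \, R \, z'$ if and only if $f(z) \sim f(z')$.
\end{enumerate}
\end{defn}

Both main results of this section use a procedure which reads a point
$x$ one letter at a time and tries to guess a point of a closed set
$Z$ with the same tail. Assume $Z$ is non-empty, and order each $Z|n$
linearly. For $w$ in $X|n$, let $\rho_{Z}(w)$ be the first among the
words of $Z|n$ which share the longest final segment with $w$. In
particular, $\rho_{Z}(w) = w$ when $w$ is in $Z|n$. We say that a
sequence of words $p_{n} \in Z|n$ \emph{tracks} $x$ if
\[
p_{n} = \rho_{Z}(p_{n-1}x_{n}) \quad \text{for all large } n.
\]
This condition depends only on the tail class of $x$.

\begin{lemma}
\label{track}
Let $Z \subseteq X$ be closed and non-empty, and let $(p_{n})$ track
$x$.
\begin{enumerate}
\item If $x \in [Z]$, there is $z$ in $Z$ with $z \sim x$ and
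$p_{n} = z|n$ for all large $n$.
\item If $x \notin [Z]$, then $p_{n-1}x_{n} \notin Z|n$ for infinitely
many $n$, and any other sequence tracking $x$ eventually agrees with
$(p_{n})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the recursion holds for $n > N$. Write $x(m,n]$ for the
possibly empty word $x_{m+1} \cdots x_{n}$. For $n \geq N$, let
$m_{n}$ be the least $m$, $N \leq m \leq n$, such that some word of
$Z|n$ ends with $x(m,n]$. The sequence $(m_{n})$ is non-decreasing.
Also, $p_{n}$ ends with $x(m_{n},n]$. This is trivial for $n = N$. If
it holds for $n-1$, then $p_{n-1}x_{n}$ ends with $x(m_{n},n]$; so
does some word of $Z|n$, and hence so does $p_{n}$.

If $x \in [Z]$, then $(m_{n})$ is bounded, say by $m$. For $n \geq m$
we can write $p_{n} = q_{n} \, x(m,n]$ with $q_{n}$ in the finite set
$Z|m$. If $q_{n} \neq q_{n-1}$, then $q_{n-1} \, x(m,n]$ is not in
$Z|n$, so the value $q_{n-1}$ never occurs again. Thus $q_{n}$ is
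eventually equal to some $q$. The point
$z = q \, x_{m+1} x_{m+2} \cdots$ lies in $Z$ because $Z$ is closed.

If $x \notin [Z]$, the same argument shows that $(m_{n})$ cannot be
bounded. Consider any of the infinitely many $n$ with
$m_{n} > m_{n-1}$. The word $p_{n-1}x_{n}$ ends with $x(m_{n}-1,n]$,
and no word of $Z|n$ does. So $p_{n-1}x_{n} \notin Z|n$, and $p_{n}$
is the first word of $Z|n$ ending with $x(m_{n},n]$. This description
involves only $x$ and $N$. Two sequences tracking $x$, for which we
may take the same $N$, therefore agree at $n$ and from then on.
\end{proof}

The first application is to extend codes.

\begin{prop}
\label{extend}
If $R$ is supported on an $F_{\sigma}$ set $W$ and has a code on $W$,
then it has a code on $X$.
\end{prop}

\begin{proof}
If $W$ is empty, the identity is a code. Otherwise, fix $o$ in $W$,
write $W = \bigcup_{m} F_{m}$ with each $F_{m}$ closed, and put
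\[
Z = \{ o \} \cup \bigcup_{m \geq 1}
\{ o_{1} \cdots o_{m} x_{m+1} x_{m+2} \cdots \mid x \in F_{m} \}.
\]
The sets in this union are compact and shrink to $o$, so $Z$ is
closed. Clearly $[Z] = W$. Let $f: Z \rightarrow \prod_{n} C_{n}$ be
the restriction of the given code.

For $x$ in $X$, let $p_{0}$ be the empty word and
$p_{n} = \rho_{Z}(p_{n-1}x_{n})$. Define $\Phi(x)_{n}$, in the disjoint
union of $C_{n}$ and $X|n$, by
\[
\Phi(x)_{n} =
\begin{cases}
\text{the last letter of } f(p_{n-1}x_{n})
   & \text{if } p_{n-1}x_{n} \in Z|n, \\
\text{the whole word } p_{n-1}x_{n} & \text{otherwise.}
\end{cases}
\]
Given $p_{n-1}$, the letters $x_{n}$ and $\Phi(x)_{n}$ determine each
other, because $f$ is an isometry. Hence $\Phi$ is an isometry.

By Lemma \ref{track}, the second case occurs infinitely often exactly
when $x \notin W$. So we need only compare points $x, y$ which are both
in $W$ or both outside it. If they are in $W$, the lemma gives $z, z'$
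in $Z$ with $z \sim x$, $z' \sim y$, $\Phi(x) \sim f(z)$ and
$\Phi(y) \sim f(z')$. Thus $x \, R \, y$ if and only if
$\Phi(x) \sim \Phi(y)$.

Now let $x, y$ lie outside $W$. If $x \sim y$, their words $p_{n}$
eventually agree, and so $\Phi(x) \sim \Phi(y)$. Conversely, suppose
$\Phi(x)_{n} = \Phi(y)_{n}$ for $n \geq N$. At an $n \geq N$ where the
second case occurs, $x$ and $y$ have the same word $p_{n}$. By
induction, they have the same $k$th letter and the same word $p_{k}$
for all $k > n$. Hence $x \sim y$.
\end{proof}

The second application is the absorption theorem. Here is the idea. We
place in $X$ a copy of $Z$ for each integer $i \leq 0$, the one for
$i = 0$ being $Z$ itself, and a copy of its coded form $f(Z)$ for each
$i > 0$. Moving every copy to the next should turn $R$ into $\sim$. To
make this move, we rewrite the copies with letters which spell out the
whole word $z|n$, add one to $i$, and rewrite them back.

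\begin{thm}
\label{absorb}
Let $Z$ be a non-empty closed subset of $X = \prod_{n} A_{n}$ with
\begin{equation}
\label{thin}
(4n+2) \, \#(Z|n) \leq \# A_{n} \quad \text{for all } n \geq 1.
\end{equation}
If $R$ is supported on $[Z]$ and has a code $f$ on $Z$, then there is
a homeomorphism $h$ of $X$ such that $x \, R \, y$ if and only if
$h(x) \sim h(y)$.
\end{thm}

\begin{proof}
For $i$ in $\Z$, let $f_{i}$ be the inclusion of $Z$ in $X$ if
$i \leq 0$, and let $f_{i} = f$ if $i > 0$. Let $C^{i}_{n}$ be the set
of $n$th letters of points of $f_{i}(Z)$, so that
$\# C^{i}_{n} \leq \#(Z|n)$. For $p$ in $Z|(n-1)$ and $c$ in
$C^{i}_{n}$, define $\delta_{i}(p,c)$ in $Z|n$ by
\[
f_{i}(\delta_{i}(p,c)) = \rho_{f_{i}(Z)}(f_{i}(p) \, c).
\]
The right side ends with $c$, so $\delta_{i}(p, \cdot)$ is injective.
For $z$ in $Z$, we have
\begin{equation}
\label{follow}
\delta_{i}(z|(n-1), f_{i}(z)_{n}) = z|n.
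\end{equation}

By (\ref{thin}), we may give distinct letters of $A_{n}$ the names
\[
(i,c) \quad \text{and} \quad [i,p], \qquad
\text{where } |i| \leq n, \ c \in C^{i}_{n}, \ p \in Z|n,
\]
in such a way that $(0,c)$ is the letter $c$ itself. Call $(i,c)$
\emph{short} and $[i,p]$ \emph{long}, and say that both have
\emph{type} $i$. The remaining letters have no type.

Fix $o$ in $Z$. To each $x$ in $X$ we attach words
$t_{n} \in Z|(n-1)$ and $s_{n} \in Z|n$, recursively for $n \geq 1$.
Let $t_{n} = s_{n-1}$ if $n > 1$ and $x_{n-1}, x_{n}$ have a common
type, and let $t_{n} = o|(n-1)$ otherwise. Let
\[
s_{n} =
\begin{cases}
\delta_{i}(t_{n}, c) & \text{if } x_{n} = (i,c), \\
p & \text{if } x_{n} = [i,p], \\
o|n & \text{if } x_{n} \text{ has no type.}
\end{cases}
\]

We now define two homeomorphisms of $X$. The first, $\tau$, makes the
exchanges
\[
(i,c) \longleftrightarrow [i, \delta_{i}(t_{n}(x), c)]
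\]
at each coordinate $n$ of $x$, and leaves all other letters alone. It
preserves types and, by induction on $n$, it preserves $t_{n}$ and
$s_{n}$. Hence $\tau$ is an involution. It is continuous since
$\tau(x)|n$ depends only on $x|n$.

The second, $\sigma$, replaces each long letter $x_{n} = [i,p]$ by
$[i+1,p]$, \emph{unless $x_{n+1}$ is short}, and changes nothing else.
Here $i+1$ is taken modulo $2n+1$. Its inverse is given by the same
rule with $i-1$, and both maps are continuous and preserve $\sim$.
Neither a short letter nor the letter before it is changed, so by
induction $\sigma$ also preserves every $s_{n}$. We will show that
\[
h = \tau \circ \sigma \circ \tau
\]
has the required property.

For $i$ in $\Z$ and $z$ in $Z$, consider the pairwise disjoint sets
\begin{align*}
L(i,z) & = \{ x \mid x_{n} = [i, z|n] \text{ for all large } n \}, \\
S(i,z) & = \{ x \mid x_{n} = (i, f_{i}(z)_{n}) \text{ and }
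   s_{n}(x) = z|n \text{ for all large } n \},
\end{align*}
and let $E$ be the union of all of them. Suppose that
$x_{n} = (i, c_{n})$ for all large $n$, where $i$ is fixed and $c$ is a
point of the product space containing $f_{i}(Z)$. Then the words
$f_{i}(s_{n}(x))$ track $c$. So, by the first part of Lemma
\ref{track}, if $c \in [f_{i}(Z)]$ then $x$ lies in some $S(i,z)$. It
follows that $E$ is a union of tail classes and that
$[Z] = \bigcup_{z} S(0,z)$. Hence $E$ is also a union of $R$-classes.

By (\ref{follow}), $\tau$ interchanges $L(i,z)$ and $S(i,z)$. The map
$\sigma$ takes $L(i,z)$ onto $L(i+1,z)$, and $S(i,z)$ onto itself.
Thus both maps preserve $E$ and its complement, and
\begin{equation}
\label{shift}
h(L(i,z)) = L(i,z), \qquad h(S(i,z)) = S(i+1,z).
\end{equation}

We first check the conclusion on $E$. Each $L(i,z)$ is both a tail
class and an $R$-class. For $x$ in $S(i,z)$ and $y$ in $S(i',z')$, we
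have
\begin{align*}
x \sim y & \iff i = i' \text{ and } f_{i}(z) \sim f_{i}(z'), \\
x \, R \, y & \iff i = i' \text{ and } f_{i+1}(z) \sim f_{i+1}(z').
\end{align*}
The first line is clear. The second holds for $i \neq 0$ because then
$x \notin [Z]$ and $f_{i+1} = f_{i}$, and for $i = 0$ because $f_{1}$
is a code. With (\ref{shift}), this proves the conclusion on $E$.

Outside $E$, the relations $R$ and $\sim$ coincide. Since
$\sigma^{\pm 1}$ preserve $\sim$ and $\tau$ is an involution, it
remains to show that $\tau(x) \sim \tau(y)$ whenever $x \notin E$ and
$x \sim y$. Suppose $x_{n} = y_{n}$ for $n \geq N$. It is enough to
find one $n > N$ with $s_{n}(x) = s_{n}(y)$, for then
$t_{k}(x) = t_{k}(y)$ for all $k > n$. Any $n > N$ will do at which
$x_{n}$ is not short, or does not share a type with $x_{n-1}$. If there
is no such $n$, then $x_{n} = (i, c_{n})$ for all $n > N$, with $i$
fixed, and $c \notin [f_{i}(Z)]$ because $x \notin E$. Both
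$f_{i}(s_{n}(x))$ and $f_{i}(s_{n}(y))$ track $c$, so they eventually
agree by the second part of Lemma \ref{track}.
\end{proof}

\begin{ex}
\label{dyadic}
Group the binary digits of the $2$-adic integers into blocks, so that
$A_{n} = \{0,1\}^{n+3}$. The orbit relation of $x \mapsto x+1$ is
obtained from $\sim$ by joining the classes of $000\cdots$ and
$111\cdots$. Let $Z$ consist of these two points, and let $f$ send them
to $000\cdots$ and $100\cdots$. Then $\tau \circ \sigma \circ \tau$
maps the orbits of the dyadic odometer onto the tail classes.
\end{ex}

\section{Tail equivalence for $\Z^{d}$-odometers}

Fix a dense subgroup $\Z^{d} \subseteq H \subseteq \Q^{d}$ and an
enumeration of $H$. We choose finite extensions
$\Z^{d} = K_{0} \subseteq K_{1} \subseteq \cdots$ with union $H$, each
with a basis $b_{n,1}, \ldots, b_{n,d}$. Write $G_{n} = K_{n}^{*}$, and
let $g_{n,1}, \ldots, g_{n,d}$ be the dual basis of $G_{n}$. For
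$n = 0$ take the standard basis. Given the choices up to $n-1$, put
\[
r_{n} = n + 2 \sum_{m=0}^{n-1} \sum_{k=1}^{d} |g_{m,k}|, \qquad
\epsilon_{n} = \frac{1}{3d(4n+2)[\Z^{d} : G_{n-1}]}.
\]
By Lemma \ref{short}, we can choose $K_{n}$ to contain $K_{n-1}$ and
the $n$th element of $H$, with $|b_{n,k}| \leq \epsilon_{n}/r_{n}$ for
all $k$.

For $0 \leq j \leq d$ and $n \geq 1$, let
\[
A^{j}_{n} = \left\{ a \in G_{n-1} \;\middle|\;
\tfrac{j}{d+1} \leq \langle b_{n,k}, a \rangle < 1 + \tfrac{j}{d+1}
\text{ for all } k \right\}.
\]
This is a set of representatives for $G_{n-1}/G_{n}$. So, for each
$j$, every $x$ in $Y_{H}$ has a unique convergent expansion
\[
x = \sum_{n \geq 1} x^{j}_{n}, \qquad x^{j}_{n} \in A^{j}_{n},
\]
and this identifies $Y_{H}$ with the product space
$\prod_{n} A^{j}_{n}$. Two points have the same first $n$ digits
exactly when they lie in the same coset of $U_{K_{n}}$. Hence the
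notions of isometry and of code do not depend on $j$.

Let $\sim_{j}$ be tail equivalence for the $j$th expansion. Each of its
classes lies in an orbit. Let $W_{j}$ be the union of those orbits
which are not single $\sim_{j}$-classes.

\begin{lemma}
\label{digits}
\begin{enumerate}
\item Each $W_{j}$ is an $F_{\sigma}$ set.
\item $W_{0} \cap \cdots \cap W_{d}$ is empty.
\item There is a non-empty closed set
$Z \subseteq \prod_{n} A^{0}_{n}$ which satisfies (\ref{thin}) and has
$W_{0} \subseteq [Z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j$, and let $y = x + v$ with $v$ in $\Z^{d}$. The $n$th carry in
this addition is
\[
u_{n} = v + \sum_{m < n} (x^{j}_{m} - y^{j}_{m})
      = \sum_{m \geq n} (y^{j}_{m} - x^{j}_{m}) \in G_{n-1}.
\]
By uniqueness of expansions, $x \sim_{j} y$ if and only if some
$u_{n}$ is zero. For fixed $v$ this is an open condition on $x$. As
$W_{j} = \bigcup_{v} \{ x \mid x \not\sim_{j} x + v \}$, the first
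part follows.

We have $x^{j}_{n} + u_{n} = y^{j}_{n} + u_{n+1}$, so $u_{n+1} = 0$
whenever $x^{j}_{n} + u_{n}$ lies in $A^{j}_{n}$. For $n \geq |v|$ we
also have $|u_{n}| \leq r_{n}$, and so
$|\langle b_{n,k}, u_{n} \rangle| \leq \epsilon_{n}$. Therefore, if
$x \in W_{j}$, then for every large $n$
\begin{equation}
\label{near}
\left\| \langle b_{n,k}, x^{j}_{n} \rangle - \tfrac{j}{d+1} \right\|
\leq \epsilon_{n} \quad \text{for some } k,
\end{equation}
where $\| \cdot \|$ is the distance to the nearest integer.

The value of the homomorphism $x$ at $b_{n,k}$ is
$\sum_{m \leq n} \langle b_{n,k}, x^{j}_{m} \rangle + \Z$, and the
terms with $m < n$ contribute at most $\epsilon_{n}$ in absolute value.
So (\ref{near}) puts this value within $2\epsilon_{n}$ of $j/(d+1)$ in
$\R/\Z$. If $x$ were in all $d+1$ sets $W_{j}$, then for large $n$ two
values of $j$ would share the same $k$. This would give
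$1/(d+1) \leq 4\epsilon_{n} \leq 2/(9d)$, which is false. This proves
the second part.

For the third, let $B_{n}$ be the set of $a$ in $A^{0}_{n}$ with
$\| \langle b_{n,k}, a \rangle \| \leq \epsilon_{n}$ for some $k$, and
let $Z = \prod_{n} B_{n}$. Then $0 \in Z$, and $W_{0} \subseteq [Z]$ by
(\ref{near}). For each $k$, pairing with $b_{n,k}$ is a homomorphism
from $G_{n-1}/G_{n}$ onto a group $M^{-1}\Z/\Z$. Since
$b_{n,k} \neq 0$ and $|g_{n-1,l}| \leq r_{n}$, some $l$ satisfies
$0 < |\langle b_{n,k}, g_{n-1,l} \rangle| \leq \epsilon_{n}$, and so
$1/M \leq \epsilon_{n}$. The proportion of $M^{-1}\Z/\Z$ lying within
$\epsilon_{n}$ of zero is thus at most
$2\epsilon_{n} + 1/M \leq 3\epsilon_{n}$. Hence
$\# B_{n} \leq 3d\epsilon_{n} \# A^{0}_{n}$, and
\[
\#(Z|n) \leq [\Z^{d} : G_{n-1}] \, \# B_{n}
\leq \frac{\# A^{0}_{n}}{4n+2}. \qedhere
\]
\end{proof}

\begin{thm}
\label{model}
There is a homeomorphism from $Y_{H}$ to $\prod_{n} A^{0}_{n}$ which
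maps the orbits of $\psi_{H}$ onto the tail classes.
\end{thm}

\begin{proof}
The set $V_{j} = W_{0} \cap \cdots \cap W_{j}$ is an $F_{\sigma}$ union
of orbits. Let $R_{j}$ be the relation whose classes are the orbits
inside $V_{j}$ and the $\sim_{j}$-classes outside it. In the $j$th
expansion, $R_{j}$ is supported on $V_{j}$. We show, by downward
induction, that $R_{j}$ has a code on $Y_{H}$.

As $V_{d}$ is empty, the $d$th expansion is a code for $R_{d}$. Now let
$j < d$. An orbit in $V_{j}$ either lies in $V_{j+1}$ or is a single
$\sim_{j+1}$-class, so $R_{j}$ and $R_{j+1}$ agree on $V_{j}$. A code
for $R_{j+1}$ thus restricts to a code for $R_{j}$ on $V_{j}$, and
Proposition \ref{extend} provides one on $Y_{H}$.

Finally, $R_{0}$ is the orbit relation. With $Z$ as in Lemma
\ref{digits}, it is supported on $[Z]$ and has a code on $Z$, so
Theorem \ref{absorb} applies.
\end{proof}

\section{Classification of $\Z^{d}$-odometers}
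\label{sec:class}

The three finer relations are handled by a single argument.

\begin{proof}[Proof of Theorem \ref{main}, parts 1, 2 and 3]
Let $h: Y_{H} \rightarrow Y_{H'}$ be a continuous orbit equivalence.
Its cocycle is $a(x,v) = h(x+v) - h(x)$. Subtracting $h(0)$ from $h$
does not change the cocycle, so we may assume $h(0) = 0$. Then $h$
restricts to a homeomorphism from $\Z^{d}$ onto $\Z^{d'}$, in their
inherited topologies.

By compactness, there is an open subgroup $U$ of $Y_{H}$ such that
$a(\cdot, v)$ is constant on the cosets of $U$ for each standard
generator $v$. The identity $a(x, v+w) = a(x,v) + a(x+v, w)$ extends
this to all $v$ in $\Z^{d}$. Let $G = U \cap \Z^{d}$. The equality
$a(g,v) = a(0,v)$ reads
\[
h(g+v) = h(g) + h(v), \qquad g \in G, \ v \in \Z^{d}.
\]
So the restriction $\beta$ of $h$ to $G$ is an isomorphism of
topological groups onto an open subgroup $G'$ of $\Z^{d'}$, and $h$
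matches the cosets of $G$ with those of $G'$. The groups $G$ and $G'$
thus have the same rank and the same finite index. Hence $d = d'$, and
$\beta$ is given by a rational matrix of determinant $\pm 1$.

Put $\alpha = (\beta^{T})^{-1}$. Since $(\beta L)^{*} = \alpha L^{*}$
for every lattice $L$, (\ref{recover}) gives $\alpha H = H'$. If $h$ is
an isomorphism, with $a(x,v) = \gamma(v)$, then $\beta = \gamma$ and
$\alpha$ is in $GL_{d}(\Z)$. If $h$ is a conjugacy, then $\alpha$ is
the identity.

Conversely, suppose $\alpha H = H'$, where $\alpha$ is rational and has
determinant $\pm 1$. Put $\beta = (\alpha^{T})^{-1}$ and
$K = \Z^{d} + \alpha^{-1}\Z^{d}$. Then $K$ and $\alpha K$ are finite
extensions in $H$ and $H'$, and $\alpha$ matches the finite extensions
containing the one with those containing the other. Dually, $\beta$ is
an isomorphism of topological groups from $G = K^{*}$ to
$G' = (\alpha K)^{*}$. It extends to an isomorphism between their
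closures $U \subseteq Y_{H}$ and $U' \subseteq Y_{H'}$. As
$\det(\beta) = \pm 1$, the groups $G$ and $G'$ have the same index $m$
in $\Z^{d}$. Choose coset representatives $v_{1}, \ldots, v_{m}$ and
$v'_{1}, \ldots, v'_{m}$ for them, and define a homeomorphism by
\[
h(v_{i} + u) = v'_{i} + \beta(u), \qquad u \in U.
\]
If $x \in v_{i} + U$, $v \in \Z^{d}$ and $v_{i} + v = v_{k} + g$ with
$g$ in $G$, then
\[
h(x+v) - h(x) = v'_{k} - v'_{i} + \beta(g).
\]
This lies in $\Z^{d}$ and depends only on $i$ and $v$. The same
reasoning applies to $h^{-1}$, so $h$ is a continuous orbit
equivalence. If $\alpha$ is in $GL_{d}(\Z)$, then $G = G' = \Z^{d}$ and
the cocycle is $\beta(v)$. So $h$ is an isomorphism, and it is a
conjugacy when $\alpha$ is the identity.
\end{proof}

It remains to read off the classification up to orbit equivalence from
Theorem \ref{model}.

\begin{proof}[Proof of Theorem \ref{main}, part 4]
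Let $h: Y_{H} \rightarrow Y_{H'}$ be an orbit equivalence, and let $w$
be in $\Z^{d'}$. The homeomorphism
$h^{-1} \circ \psi_{H'}^{w} \circ h$ preserves each orbit, so $Y_{H}$
is partitioned into countably many closed sets on each of which it is
a translation. It therefore preserves $\mu_{H}$. By Proposition
\ref{measure}, $h$ carries $\mu_{H}$ to $\mu_{H'}$, and the two
superindices are equal.

For the converse, write each $A^{0}_{n}$ in Theorem \ref{model} as a
finite product of sets of prime cardinality. This identifies $Y_{H}$
with a countable product of such sets, in which two points lie in the
same orbit exactly when they differ in finitely many coordinates. The
order of the factors plays no role in this description. Since
$\# A^{0}_{1} \cdots \# A^{0}_{n} = [K_{n} : \Z^{d}]$ and the $K_{n}$
exhaust $H$, the number of factors of cardinality $p$ is
\[
\sup \{ k \geq 0 \mid p^{k} \in [[H : \Z^{d}]] \}.
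\]
Odometers with the same superindex thus give the same product, and so
they are orbit equivalent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} C. M. Boykin and S. Jackson, Borel boundedness and the
lattice rounding property, in \emph{Advances in Logic}, Contemp. Math.
425, Amer. Math. Soc., 2007, 113--126.

\bibitem{CM} M. I. Cortez and K. Medynets, Orbit equivalence rigidity
of equicontinuous systems, \emph{J. Lond. Math. Soc.} 94 (2016),
545--556.

\bibitem{GJ} S. Gao and S. Jackson, Countable abelian group actions
and hyperfinite equivalence relations, \emph{Invent. Math.} 201
(2015), 309--383.

\bibitem{GMPS1} T. Giordano, H. Matui, I. F. Putnam and C. F. Skau,
The absorption theorem for affable equivalence relations,
\emph{Ergodic Theory Dynam. Systems} 28 (2008), 1509--1531.

\bibitem{GMPS2} T. Giordano, H. Matui, I. F. Putnam and C. F. Skau,
Orbit equivalence for Cantor minimal $\Z^{d}$-systems, \emph{Invent.
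Math.} 179 (2010), 119--158.

\bibitem{GPS1} T. Giordano, I. F. Putnam and C. F. Skau, Topological
orbit equivalence and $C^{*}$-crossed products, \emph{J. Reine Angew.
Math.} 469 (1995), 51--111.

\bibitem{GPS2} T. Giordano, I. F. Putnam and C. F. Skau, Affable
equivalence relations and orbit structure of Cantor dynamical systems,
\emph{Ergodic Theory Dynam. Systems} 24 (2004), 441--475.

\bibitem{GPS} T. Giordano, I. F. Putnam and C. F. Skau,
$\Z^{d}$-odometers and cohomology, \emph{Groups Geom. Dyn.} 13 (2019),
909--938; arXiv:1709.08585.

\bibitem{KJ} H. M. Kang and S. Jackson, Continuous hyperfiniteness,
arXiv:2612.23502.

\bibitem{Li} X. Li, Continuous orbit equivalence rigidity,
\emph{Ergodic Theory Dynam. Systems} 38 (2018), 1543--1563.

\bibitem{Ma} H. Matui, An absorption theorem for minimal AF
equivalence relations on Cantor sets, \emph{J. Math. Soc. Japan} 60
(2008), 1171--1185.

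\bibitem{Me} J. Melleray, A dynamical proof of Matui's absorption
theorem, arXiv:2501.17263.

\bibitem{MR} J. Melleray and S. Robert, From invariant measures to
orbit equivalence, via locally finite groups, arXiv:2109.04701;
corrected in the appendix to \cite{Me}.

\bibitem{MS} S. Merenkov and M. Sabitova, On $\Z^{d}$-odometers
associated to integer matrices, \emph{Groups Geom. Dyn.},
doi:10.4171/GGD/762; arXiv:2209.09374.

\bibitem{Os} P. A. Ostrand, Dimension of metric spaces and Hilbert's
problem 13, \emph{Bull. Amer. Math. Soc.} 71 (1965), 619--622.

\bibitem{Pu} I. F. Putnam, \emph{Cantor Minimal Systems}, University
Lecture Series 70, Amer. Math. Soc., 2018.

\end{thebibliography}

\end{document}
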